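# An iteration-free proof of the gradient estimate under unified $p,q$- and exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcellini, Nastasi and Pacchiano Camacho proved a priori Lipschitz and second-derivative estimates for minimizers of $\int f(x,Du)\,dx$ under conditions covering both $p,q$-growth and exponential growth. Their proof uses two infinite iterations. We prove the theorem with no iteration. We fix one cutoff function, truncate the gradient at a level that depends on this cutoff, and integrate one first-order differential inequality.

## 1. The theorem

Let $n\ge2$ and let $\Omega'\Subset\Omega\subset\mathbb R^n$ be open. Let $f:\Omega\times\mathbb R^n\to[0,\infty)$ be continuous, with $D_\xi f$ locally Lipschitz. Let $g_1\le g_2$ and $g_3$ be nonnegative nondecreasing functions on $[0,\infty)$, with $g_1\not\equiv0$, and put
$$G(s)=\int_0^s\sqrt{g_1(r)}\,dr .$$
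The hypotheses of [1] are that, for a.e. $(x,\xi)\in\Omega'\times\mathbb R^n$, all $j$ and all $s\ge0$,
$$g_1(|\xi|)\,I\le f_{\xi\xi}(x,\xi)\le g_2(|\xi|)\,I,\tag{H1}$$
$$\textstyle\sum_i|f_{\xi_ix_j}(x,\xi)|\le g_3(|\xi|),\tag{H2}$$
$$s^2g_2(s)^{2\gamma-1}\le M(1+G(s))^\alpha,\tag{H3}$$
$$|\xi|^{2\gamma}g_2(|\xi|)^{2\gamma-1}\le M(1+f(x,\xi))^\beta,\tag{H4}$$
$$g_3(s)\le M(1+s^\gamma)\,g_1(s)^{1/2}g_2(s)^{\gamma-1/2}.\tag{H5}$$
With $a:=\alpha+2\gamma-2$, the exponents satisfy
$$\alpha\ge2,\qquad\beta\ge1,\qquad\gamma\ge1,\qquad n\beta(a-2)<2a.\tag{H6}$$
The further condition $\alpha<2^*-2(\gamma-1)$ in [1] follows from (H6).

A *local minimizer* $u$ has finite energy $\int_{\Omega'}f(x,Du)\,dx$, and this energy cannot be lowered by adding a $W^{1,2}$ function with compact support in $\Omega'$. The a priori class of [1] is
$$u\in W^{2,2}(\Omega'),\qquad \int_{\Omega'}\Big(|Du|^{2\gamma}g_2(|Du|)^{2\gamma-1}+g_2(|Du|)\,|D^2u|^2\Big)dx<\infty.\tag{C}$$

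**Theorem.** *Assume (H1)–(H6), let $u$ be a local minimizer satisfying (C), and let*
$$\theta>\theta_*:=\frac{4\beta}{2a-n\beta(a-2)}.$$
*Then, for all concentric balls $B_\rho\subset B_R\subset\Omega'$ with $0<\rho<R\le1$,*
$$\|Du\|^2_{L^\infty(B_\rho)}+\int_{B_\rho}g_1(|Du|)\,|D^2u|^2dx\le C\left(\frac1{(R-\rho)^n}\int_{B_R}\big(1+f(x,Du)\big)\,dx\right)^{\theta}.\tag{1}$$
*The constant $C$ depends only on $n,\alpha,\beta,\gamma,\theta,M,g_1,g_2$.*

Since $n\beta\ge2$ and $a\ge2$, we have $\theta_*\ge\beta\ge1$. Thus (1) gives both estimates of the main theorem of [1] (Theorem 2.2 there), with
$$\theta_1=\theta_3=\theta>1,\qquad\theta_2=\theta_4=n\theta,\qquad R_0=1.$$

*The sign of $f$.* In [1], $f$ is real-valued, and Step 7 tacitly uses $\inf(1+f)>0$. That case follows by applying our theorem to $f+1$. Some such normalization is necessary: for $f=|\xi|^2-1$ and $u=\varepsilon x_1$, the gradient bound with $\theta_1>1$ fails as $\varepsilon\to0$.

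### Previous proofs

The only proof I know of the theorem in this generality is the eight-step proof in [1], which extends Marcellini's method [2, 3]. It derives energy inequalities with weights $|Du|^{2\lambda}$ and compares weighted primitives of $\sqrt{g_1}$ using a lemma from [2]. It then runs a Moser iteration on shrinking balls. A second iteration, on expanding balls, bounds the resulting integral by the energy.

The related 2026 results [4, 5] also use Moser iteration. Under different hypotheses, Beck–Mingione [6], De Filippis–Mingione [7] and Bella–Schäffner [8] obtain Lipschitz bounds from level-set energy inequalities and De Giorgi-type iterations.

### What is new

The contribution is the proof, which rests on two observations.

1. Conditions (H3), (H4) and (H6) combine into one pointwise inequality. In it the energy density appears as a coefficient in $L^p$ with $p>n/2$. This removes the second iteration.
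2. Truncating $|Du|$ at the variable level $G^{-1}(k/\zeta(x))$, where $\zeta$ is a fixed cutoff, gives an energy inequality on the level sets of the single compactly supported function $w=\zeta\,G(|Du|)$. A differential inequality in $k$ then bounds $w$. This removes the Moser iteration, its weights and the lemma from [2].

The argument is the same for all $n\ge2$ and does not assume that $Du$ is bounded. The function $G$ comes from Marcellini's work, and using a high power of a cutoff is a classical device. The final differential inequality is of the type in Ladyzhenskaya–Ural'tseva [9, Ch. 2, Lemma 5.1]; we integrate it directly.

Section 2 is the proof. Like [1], it starts from the differentiated Euler equation. In [1] that equation is used without justification. Section 3 supplies one for completeness, and so has no counterpart in [1].

## 2. Proof of the theorem

Write $t=|Du|$ and $F=1+f(x,Du)\ge1$. Call $\varphi\in W^{1,2}(\Omega';\mathbb R^n)$ *admissible* if it has compact support and $|D\varphi|\le L(|D^2u|+t)$ for some constant $L$.

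**Lemma (differentiated Euler equation).** *We have $G(t)\in W^{1,2}(\Omega')$. There are measurable symmetric matrices $A(x)$ and vectors $b_j(x)$ with*
$$g_1(t)\,I\le A\le g_2(t)\,I,\qquad|b_j|\le g_3(t),\tag{2}$$
*such that, for every admissible $\varphi$,*
$$\int\sum_{j=1}^n(A\,Du_{x_j}+b_j)\cdot D\varphi_j\,dx=0.\tag{3}$$

For smooth $f$, one has $A=f_{\xi\xi}(x,Du)$ and $b_j=f_{\xi x_j}(x,Du)$, and (3) is equation (4.1) of [1].

If the $g_i$ have jumps, we read them as their right limits in (2) and in the rest of this section. This preserves (H1)–(H5) and $G$, and can only increase the left side of (1). Condition (C) enters only through the lemma.

### Step 1. One pointwise inequality

Put $V(s)=1+s^{2\gamma}g_2(s)^{2\gamma-1}$, and fix $s_0\ge1$ with $g_1(s_0)>0$. The $g_i$ are bounded on $[0,s_0]$, and $g_2\ge g_1\ge g_1(s_0)$ on $[s_0,\infty)$. Together with (H5), this gives
$$s\le C(1+G(s)),\qquad G(s)^2\le s^2g_2(s)\le CV(s),\qquad g_3(s)^2\le Cg_1(s)V(s).\tag{4}$$
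By (H3), the first inequality in (4), and (H4),
$$V(t)\le C(1+G(t))^a\qquad\text{and}\qquad V(t)\le CF^\beta .$$
Let $m=n\theta/2>1$. Take the geometric mean of these two bounds, giving the first one the weight $(2-2/m)/a\in(0,1)$:
$$V(t)\le C(1+G(t))^{2-2/m}F^\sigma,\qquad\sigma:=\frac\beta a\Big(a-2+\frac2m\Big)>0.$$
The assumption $\theta>\theta_*$ says exactly that $\sigma<2/n$.

Let $d=R-\rho\le1$. Choose $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|D\eta|\le2/d$. Define
$$\zeta=\eta^m,\qquad w=\zeta\,G(t)\in W_0^{1,2}(B_R),\qquad H=(\zeta^2+|D\zeta|^2)\,V(t).$$
Since $\zeta^2+|D\zeta|^2\le Cd^{-2}\zeta^{2-2/m}$, we obtain
$$H\le Cd^{-2}(1+w)^{2-2/m}F^\sigma.\tag{5}$$

### Step 2. The energy inequalities

We claim that, with $C$ independent of $k>0$,
$$\int\zeta^2g_1(t)|D^2u|^2dx\le C\int H\,dx,\qquad\int_{\{w>k\}}|Dw|^2dx\le C\int_{\{w>k\}}H\,dx.\tag{6}$$

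Write $\langle X,Y\rangle=AX\cdot Y$ and $|X|_A^2=\langle X,X\rangle$. Put $c_j=A^{-1}b_j$ where $g_1(t)>0$, and $c_j=0$ elsewhere. By (2) and (4), $b_j=Ac_j$ and $|c_j|_A^2\le CV(t)$. The integrand in (3) is therefore $\sum_j\langle Du_{x_j}+c_j,D\varphi_j\rangle$. We estimate it with
$$2\langle X+Y,X+Z\rangle\ge|X|_A^2-|Y|_A^2-|Z|_A^2,\tag{7}$$
which holds because the two sides differ by $|X+Y+Z|_A^2$.

For $\varphi=\zeta^2Du$, inequality (7) and $t^2g_2(t)\le CV(t)$ show that the integrand is
$$\sum_j\langle\zeta Du_{x_j}+\zeta c_j,\ \zeta Du_{x_j}+2u_{x_j}D\zeta\rangle\ge\tfrac12\zeta^2g_1(t)|D^2u|^2-CH.$$
This proves the first inequality in (6).

For the second, let $\Gamma:(0,\infty)\to(0,\infty)$ be the inverse of $G$ restricted to $\{G>0\}$. Since $G$ is convex and $G(0)=0$, the function $\Gamma$ is increasing and $\Gamma(s)/s$ is nonincreasing. Hence the variable level $\tau:=\Gamma(k/\zeta)$, defined on $\{\zeta>0\}$, satisfies
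$$\{t>\tau\}=\{w>k\},\qquad\Gamma(k)\le\tau\le\Gamma(k)/\zeta,\qquad\zeta|D\tau|\le\tau|D\zeta|.\tag{8}$$
We test (3) with
$$\varphi=\psi\,\nu,\qquad\psi=\zeta^2(t-\tau)_+,\qquad\nu=Du/t,$$
extended by zero outside $\{w>k\}$.

This function is admissible. By (8), $|D(\zeta^2\tau)|\le3\zeta\tau|D\zeta|$, and $\zeta^2\tau$ extends by zero to a Lipschitz function. Also $\varphi=S(\zeta^2Du,\zeta^2\tau)$, where $S(z,s)=(|z|-s)_+\,z/|z|$ is Lipschitz on $\mathbb R^n\times[0,\infty)$. The required bound on $D\varphi$ follows because $\tau<t$ wherever $\varphi\ne0$.

The integrand in (3) vanishes a.e. outside $\{w>k\}$. On that set,
$$Du_{x_j}=\nu_jDt+tD\nu_j,\qquad D\varphi_j=\nu_jD\psi+\psi D\nu_j,\qquad\sum_j\nu_jD\nu_j=0.$$
With $c=\sum_j\nu_jc_j$, the integrand therefore equals
$$\langle Dt+c,D\psi\rangle+\frac\psi t\sum_j\langle tD\nu_j+c_j,\ tD\nu_j\rangle.$$
The second term is at least $-CH$, by (7) with $Z=0$ and $0\le\psi/t\le\zeta^2$. For the first term, write
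$$D\psi=\zeta(\zeta Dt+Z),\qquad Z=2(t-\tau)D\zeta-\zeta D\tau.$$
By (8), $|Z|\le2t|D\zeta|$, so $|Z|_A^2\le CH$. Thus (7) gives
$$\langle Dt+c,D\psi\rangle=\langle\zeta Dt+\zeta c,\ \zeta Dt+Z\rangle\ge\tfrac12\zeta^2g_1(t)|Dt|^2-CH.$$
It follows from (3) that
$$\int_{\{w>k\}}\zeta^2g_1(t)|Dt|^2dx\le C\int_{\{w>k\}}H\,dx.$$
Finally, $|Dw|^2\le2\zeta^2g_1(t)|Dt|^2+2G(t)^2|D\zeta|^2$, and the last term is at most $CH$ by (4). This proves (6).

### Step 3. A differential inequality

Let $d\bar x=dx/|B_R|$ be the normalized measure on $B_R$, and set
$$E=\int F\,d\bar x,\qquad N=(R/d)^nE.$$
The right side of (1) is a constant multiple of $N^\theta$. Since $E\ge1$ and $\sigma<2/n=\theta/m$, we have $N\ge1$ and
$$(R/d)^2E^\sigma\le N^{\theta/m}.\tag{9}$$

Choose $q$ with $1-\frac2n<\frac2q<1-\sigma$, and define $\varepsilon>0$ by $\sigma+\frac2q+2\varepsilon=1$. Let $\|\cdot\|$ be the norm of $L^q(d\bar x)$. For $k\ge1$ put
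$$v=(w-k)_+,\qquad\mu=\mu(k)=\frac{|\{w>k\}|}{|B_R|},\qquad y(k)=\int v\,d\bar x=\int_k^\infty\mu(s)\,ds.$$
On $\{w>k\}$ we have $(1+w)^{2-2/m}\le4k^{-2/m}w^2$. Apply in turn Sobolev's inequality, (6), (5), Hölder's inequality and (9):
$$\begin{aligned}
\|v\|^2\le CR^2\int|Dv|^2d\bar x
&\le C(R/d)^2k^{-2/m}\int_{\{w>k\}}F^\sigma w^2\,d\bar x\\
&\le C_1\big(N^\theta/k^2\big)^{1/m}\mu^{2\varepsilon}\big(\|v\|+k\mu^{1/q}\big)^2,
\end{aligned}$$
where we may take $C_1\ge1$. Define $k_0\ge1$ by $k_0^2=(4C_1)^mN^\theta$. For $k\ge k_0$,
$$\|v\|\le\tfrac12\mu^\varepsilon\big(\|v\|+k\mu^{1/q}\big).$$
Since $\mu\le1$ and $\|v\|<\infty$, this gives $\|v\|\le k\mu^{\varepsilon+1/q}$. By Hölder's inequality,
$$y(k)\le k\,\mu(k)^{1+\varepsilon}\qquad(k\ge k_0).\tag{10}$$

The function $y$ is Lipschitz and nonincreasing, with $y'=-\mu$ a.e. With $\kappa=\varepsilon/(1+\varepsilon)$, inequality (10) reads $-y'\ge(y/k)^{1-\kappa}$. Equivalently,
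$$\big(y^\kappa+k^\kappa\big)'\le0\qquad\text{a.e. where }k\ge k_0\text{ and }y(k)>0.$$
Also $y(k_0)\le k_0$ by (10). Hence $y(k)>0$ forces $k^\kappa\le2k_0^\kappa$. Therefore $w\le2^{1/\kappa}k_0$ a.e., and so
$$(1+w)^2\le CN^\theta\qquad\text{a.e. in }B_R.\tag{11}$$

Both estimates now follow. On $B_\rho$ we have $w=G(t)$, so (4) and (11) give $t^2\le CN^\theta$. By (6), (5), (11), Jensen's inequality and (9),
$$\int_{B_\rho}g_1(t)|D^2u|^2dx\le Cd^{-2}N^{\theta(1-1/m)}R^nE^\sigma\le CR^{n-2}N^\theta.$$
Since $R\le1$, this proves (1). ∎

## 3. Justification of the differentiated Euler equation

If $f\in C^2$ and $u$ is locally Lipschitz, the lemma is a routine integration by parts. We verify it under (C) alone.

In this section the $g_i$ are the original functions, for which (4) holds by the same argument. Constants may depend on $f$, $u$ and the test function. Put $P=D_\xi f(x,Du)$. By (H1),
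$$|D_\xi f(x,\xi)|\le C+|\xi|g_2(|\xi|),\qquad f(x,\xi)\le C\big(1+|\xi|^2g_2(|\xi|)\big).\tag{12}$$
By (4) and (C), the functions $|P|(1+t)$, $G(t)^2$ and $g_1(t)|Dt|^2$ are integrable. Applying the chain rule to $G(\min\{t,L\})$ and letting $L\to\infty$ gives $G(t)\in W^{1,2}(\Omega')$.

### (a) The equation $\operatorname{div}P=0$

Under fast growth a smooth variation may have infinite energy. We use truncation and convexity instead, in the spirit of [10, 11].

Let $0\le\chi\in C_c^\infty(\Omega')$, $0<\delta<1$ and $p=1+\frac1{2n}$. Set
$$T(s)=\int_{-\infty}^s(1+|r|)^{-p}dr,\qquad\psi=(\chi-\delta T(u))_+ .$$
Since $T>0$, the function $\psi\in W^{1,2}$ is supported in $\operatorname{supp}\chi$. On $\{\psi>0\}$,
$$D(u+\psi)=(1-\lambda)Du+\lambda z,\qquad\lambda=\delta T'(u)\in(0,1),\qquad z=D\chi/\lambda.$$
By convexity, $u+\psi$ has finite energy provided $f(x,z)$ is integrable on $\operatorname{supp}\chi$.

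To check this, let $\mathcal M$ be the Hardy–Littlewood maximal function of $t\mathbf 1_{\Omega'}$. The Poincaré inequality on dyadic balls gives $|u(x)-u_{B_r(x)}|\le Cr\mathcal M(x)$ at Lebesgue points. So, for some $r_0>0$,
$$|u(x)|\le C\big(r\mathcal M(x)+r^{-n}\big)\qquad\text{for a.e. }x\in\operatorname{supp}\chi\text{ and all }r\le r_0.$$
Following Hedberg [12], we balance the two terms. The choice $r=r_0(1+\mathcal M)^{-1/(n+1)}$ gives $1+|u|\le C(1+\mathcal M)^{n/(n+1)}$. Since $pn/(n+1)<1$,
$$|z|\le C(1+|u|)^p\le\max\{C',\mathcal M/2\}.$$
The convex function $K(s)=\int_0^s\sqrt{g_2}$ satisfies $K(s)^2\le s^2g_2(s)\le K(2s)^2$. Hence $K(t)\in L^2$, and (12) gives $f(x,z)\le C(1+K(\mathcal M)^2)$. This is integrable by Jensen's inequality and the $L^2$ maximal theorem.

For $0<h\le1$, the quotient $h^{-1}\big(f(x,Du+hD\psi)-f(x,Du)\big)$ lies between $P\cdot D\psi$ and its own value at $h=1$. Both are integrable. Minimality and dominated convergence give $\int P\cdot D\psi\,dx\ge0$.

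As $\delta\to0$, we have $D\psi\to D\chi$ a.e. and $|D\psi|\le|D\chi|+t$. Thus $\int P\cdot D\chi\,dx\ge0$. The same argument for $-u$ and $f(x,-\xi)$ gives the opposite inequality. Hence $\operatorname{div}P=0$.

### (b) Differentiating the equation

For $L\in\mathbb N$, let $U^L$ be the nearest-point projection of $Du$ onto $\{|\xi|\le L\}$, and let $P^L=D_\xi f(x,U^L)\in W^{1,2}(\Omega')$. We claim that
$$\partial_jP^L=A^L\partial_jU^L+b_j^L,\qquad|\partial_jP^L|\le W:=g_2(t)|D^2u|+g_3(t)+g_3(1),\tag{13}$$
where $A^L$ is symmetric and $A^L,b_j^L$ satisfy (2), with right limits, on $\{t\le L\}$.

For $f\in C^2$ this is the chain rule. In general, mollify $D_\xi f$ in $(x,\xi)$ at scale $h^2$, evaluate at $(x,(1\pm h)U^L)$, and apply the chain rule. Then take weak-$*$ limits of the bounded coefficients along a sequence $h\to0$.

- With the plus sign, for small $h$ the mollifier samples, up to a null set, only points with $|\xi|>|U^L(x)|$. This gives the identity in (13) and the bounds (2).
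- With the minus sign, where $U^L(x)\ne0$ it samples only points with $|\xi|<|U^L(x)|$. This gives the bound by $W$. Where $U^L=0$, we have $DU^L=0$ a.e., and the term $g_3(1)$ suffices.

By (4), $g_3(t)\le C\sqrt{g_2(t)V(t)}$ and $(1+t)^2g_2(t)\le CV(t)$. So (C) gives
$$W\,(1+t+|D^2u|)\in L^1(\Omega').\tag{14}$$
On $\{t\le L\}$ we have $P^{L'}=P$ for all $L'\ge L$. By (12)–(14) and dominated convergence, $P^L\to P$ in $W^{1,1}$, with $DP^L=DP$ a.e. on $\{t\le L\}$. Put $A=A^L$ and $b_j=b_j^L$ on $\{L-1\le t<L\}$. Then (2) holds and $\partial_jP=A\,Du_{x_j}+b_j$.

Finally, let $\varphi$ be admissible. Two integrations by parts for smooth fields, followed by density in $W^{1,2}$, give
$$\int\sum_j\partial_jP^L\cdot D\varphi_j\,dx=\int\operatorname{div}P^L\,\operatorname{div}\varphi\,dx.$$
By (13) and (14) we may let $L\to\infty$. The right side tends to $0$ by (a), and we obtain (3) with an integrable integrand. ∎
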